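\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\input xy
\xyoption{all}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage{hyperref}

\newcommand{\PreOrd}{\mathsf{PreOrd}(\mathbb C)}
\newcommand{\Stab}{\mathsf{Stab}(\mathbb C)}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title[The stable category of preorders: exactness]{The stable category of preorders in a pretopos: a short proof of exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18B25, 18B35, 18B50, 18E40}

\begin{abstract}
Borceux, Campanini and Gran proved that, for a pretopos $\mathbb C$ with transitive closures, the functor from internal preorders in $\mathbb C$ to their stable category turns short $\Z$-exact sequences into short exact sequences. We give a short proof of this theorem. The congruence defining the stable category is represented by a path object, and exactness then follows from the universal properties of $\Z$-kernels and $\Z$-cokernels. No $\Z$-cokernel has to be constructed, so the theorem holds in every pretopos.
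\end{abstract}

\maketitle

\section*{Introduction}

Facchini and Finocchiaro \cite{FF} showed that equivalence relations and partial orders form a \emph{pretorsion theory} in the category of preordered sets (see \cite{FFG} for the general notion). The discrete preorders make up its class $\Z$ of trivial objects, and the morphisms factoring through them take the place of zero morphisms in the definitions of kernel, cokernel and short exact sequence. They also introduced a pointed \emph{stable category}, in which these relative notions become the ordinary ones.

Borceux, Campanini and Gran \cite{BCG} carried the construction over to the category $\PreOrd$ of internal preorders in a coherent category, obtaining a functor $\Sigma\colon\PreOrd\to\Stab$. Their main result \cite[Theorem~7.14]{BCG} states that $\Sigma$ sends short $\Z$-exact sequences to short exact sequences when $\mathbb C$ is a \emph{$\tau$-pretopos}, that is, a pretopos in which every relation on an object has a transitive closure. The hard part is to see that the image of a $\Z$-cokernel is an epimorphism. For this they describe $\Z$-cokernels by means of transitive closures, form the $\Z$-cokernels of the restrictions of a morphism to several clopen subobjects, and compare these with one another \cite[7.3, 7.5, 7.9--7.11]{BCG}. The same method handles the canonical sequence of a preorder in any pretopos \cite[Proposition~2.2]{BCG2}. It also handles suitable pretorsion theories in lextensive categories having all $\Z$-kernels and $\Z$-cokernels \cite[Theorem~4.6]{BCG3}.

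In this note we replace that argument by a single observation. A morphism $X\to Y$ of $\Stab$ is represented by a morphism of preorders $X\to T$, where $T=Y+1$. Two representatives $u_1,u_2$ are equivalent exactly when they are \emph{homotopic}, meaning that $u_i=d_iH$ for some
$$
\xymatrix{X \ar[r]^-{H} & T+|T\times T| \ar@<.5ex>[r]^-{d_1}\ar@<-.5ex>[r]_-{d_2} & T,}
$$
where $|T\times T|$ is discrete (Proposition~\ref{homotopy}). A homotopy is itself a morphism of preorders, so the universal property of a $\Z$-cokernel applies to it. Used once for a representative and once for a homotopy, that property gives the existence and the uniqueness of the required factorization (Proposition~\ref{cokernels}). The theorem follows for every pretopos (Theorem~\ref{main}).

Several ingredients are known. The classification of partial morphisms with complemented domain by $Y+1$ is standard for extensive categories (see for instance \cite{CL}), and path objects are borrowed from homotopical algebra \cite{Q}. Condition (2) of Proposition~\ref{homotopy} is the congruence of \cite{FF}, and its equivalence with condition (1) is close to \cite[Proposition~4.10]{BCG}. The elementary facts in Sections~\ref{prelim} and~\ref{clopen} are essentially in \cite{BCG}, and the argument for kernels, which was already short, is that of \cite[Propositions~6.1 and~7.1]{BCG}. What we add is the path object and its use for cokernels. Everything needed about preorders and $\Stab$ is proved below.

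\section{Preliminary notions}\label{prelim}

\noindent{\bf Convention.} Throughout, $\mathbb C$ is a pretopos.
\medskip

We use only that $\mathbb C$ has finite limits and is \emph{extensive} \cite{CLW}: it has finite sums, written $+$, which are disjoint and stable under pullback. In particular the initial object $0$ is strict, and the complemented subobjects $U$ of an object $X$ are its summands, $X=U+U^c$. They form a Boolean algebra, whose operations are preserved by inverse images.

A \emph{preorder} $X=(X,\rho)$ is a reflexive and transitive relation $\langle r_1,r_2\rangle\colon\rho\to X\times X$. A \emph{morphism} $(X,\rho)\to(Y,\sigma)$ is an arrow $f\colon X\to Y$ of $\mathbb C$ such that $\langle fr_1,fr_2\rangle$ factors through $\sigma$. This defines $\PreOrd$. We write $|X|=(X,\Delta_X)$ for the \emph{discrete} preorder on $X$, and $\Z$ for the class of discrete preorders. It contains the initial and the terminal preorders $0$ and $1$. Any arrow of $\mathbb C$ from a discrete preorder to a preorder is a morphism. Examples are the identity arrow $|X|\to X$ and the projections $r_1,r_2\colon|\rho|\to X$.

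A morphism is \emph{trivial} when it factors through a discrete preorder. A composite with a trivial factor is therefore trivial.

\begin{lemma}\label{trivial}
A morphism $f\colon(X,\rho)\to Y$ is trivial if and only if $fr_1=fr_2$. Consequently, if $m$ is a monomorphism of $\PreOrd$ and $mf$ is trivial, then $f$ is trivial.
\end{lemma}

\begin{proof}
A morphism from $X$ to a discrete preorder is the same as an arrow coequalizing $r_1$ and $r_2$. So a trivial $f$ satisfies $fr_1=fr_2$, and conversely this equality makes $f$ factor through $|Y|$. For the last assertion, cancel $m$ in $mfr_1=mfr_2$.
\end{proof}

A \emph{$\Z$-cokernel} of $f\colon A\to B$ is a morphism $q\colon B\to Q$ such that $qf$ is trivial and every morphism $p$ with $pf$ trivial factors uniquely through $q$. The definition of \emph{$\Z$-kernel} is dual. By uniqueness of the factorizations, $\Z$-cokernels are epimorphisms and $\Z$-kernels are monomorphisms of $\PreOrd$. A sequence
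$$
\xymatrix{K\ar[r]^k & B\ar[r]^q & Q}
$$
is \emph{short $\Z$-exact} when $k$ is a $\Z$-kernel of $q$ and $q$ is a $\Z$-cokernel of $k$.

\section{Clopen subobjects}\label{clopen}

A subobject $U$ of a preorder $(X,\rho)$ always carries the induced preorder $\rho_U=\rho\cap(U\times U)$. It is \emph{clopen} when it is complemented in $\mathbb C$ and $\rho$ is disjoint from both $U\times U^c$ and $U^c\times U$. Since $\rho\cap(U\times V)=r_1^{-1}(U)\cap r_2^{-1}(V)$, the latter condition reads
\begin{equation}\label{eq-clopen}
r_1^{-1}(U)=r_2^{-1}(U),
\end{equation}
and both sides are then equal to $\rho_U$.

\begin{lemma}\label{sums}
Let $(X,\rho)$, $(Y,\sigma)$ and $(W,\omega)$ be preorders.
\begin{enumerate}
\item Clopen subobjects are stable under complements, finite intersections and inverse images along morphisms. If $U$ is clopen in $X$, the clopen subobjects of $U$ are those of $X$ contained in $U$.
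\item If $U$ is clopen in $X$, an arrow $f\colon X\to Y$ of $\mathbb C$ is a morphism (respectively, a trivial morphism) if and only if its restrictions to $U$ and $U^c$ are.
\item The relation $\sigma+\omega$ makes $Y+W$ the sum of $Y$ and $W$ in $\PreOrd$. To give a morphism $X\to Y+W$ is to give a clopen subobject $U$ of $X$ and two morphisms $U\to Y$ and $U^c\to W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition \eqref{eq-clopen} is preserved by the three operations. For $V\subseteq U$ we have $r_i^{-1}(V)\subseteq\rho_U$, so the condition on $V$ is the same in $U$ as in $X$.

(2) By \eqref{eq-clopen}, $\rho=\rho_U+\rho_{U^c}$. Hence $\langle fr_1,fr_2\rangle$ factors through $\sigma$ (respectively, through $\Delta_Y$) if and only if it does so on both summands.

(3) By extensivity $\sigma+\omega$ is a subobject of the summand $(Y\times Y)+(W\times W)$ of $(Y+W)\times(Y+W)$, and its object of composable pairs is $(\sigma\times_Y\sigma)+(\omega\times_W\omega)$. It thus inherits reflexivity and transitivity. Both its projections pull $Y$ back to $\sigma$ and $W$ back to $\omega$, so $Y$ and $W$ are complementary clopen subobjects carrying their original preorders. By (2), $Y+W$ is their sum. A morphism $X\to Y+W$ gives the stated data by pulling back $Y$ and $W$, and the data give a morphism by (2). These constructions are mutually inverse by extensivity.
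\end{proof}

\section{The stable category and its path objects}\label{stable}

We first recall the construction of \cite[Section~4]{BCG}. A \emph{partial morphism} from $X$ to $Y$ is a pair $(U,f)$, where $U$ is clopen in $X$ and $f\colon U\to Y$ is a morphism. Composition is given by $(V,g)\circ(U,f)=(f^{-1}(V),gf)$, with $f$ restricted to $f^{-1}(V)$.

\begin{definition}\label{def-sim}
For parallel partial morphisms, $(U_1,f_1)\sim(U_2,f_2)$ means that there is a clopen subobject $U_0\subseteq U_1\cap U_2$ such that $f_1$ and $f_2$ agree on $U_0$, and $f_i$ is trivial on $U_i\cap U_0^c$ for $i=1,2$.
\end{definition}

These data are called a congruence diagram in \cite{BCG}. The \emph{stable category} $\Stab$ has the preorders as objects and the classes $\langle U,f\rangle$ of partial morphisms modulo $\sim$ as morphisms (Remark~\ref{congruence} checks that $\sim$ is a congruence). The functor $\Sigma$ is the identity on objects and sends $f\colon X\to Y$ to $\langle X,f\rangle$.

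Being strict, $0$ is a zero object of $\Stab$, and the zero morphisms are the classes of the partial morphisms defined on $0$. When $U_2=0$ in Definition~\ref{def-sim}, the only possible choice is $U_0=0$. Therefore
\begin{equation}\label{zero}
\langle U,f\rangle=0\quad\Longleftrightarrow\quad f\text{ is trivial}.
\end{equation}

The \emph{extension} of $(U,f)$ is the morphism $u\colon X\to Y+1$ given by $f\colon U\to Y$ and $U^c\to1$. By Lemma~\ref{sums}(3), every morphism $u\colon X\to Y+1$ is the extension of exactly one partial morphism, whose class we denote by $[u]$. For any morphism $g\colon X'\to X$ we have
\begin{equation}\label{rules}
[u]\circ\Sigma(g)=[ug],\qquad\qquad [u]=0\iff u\text{ is trivial}.
\end{equation}
The first formula is the definition of composition. The second follows from \eqref{zero}, since $u$ is trivial if and only if $f$ is (Lemmas~\ref{trivial} and~\ref{sums}(2)).

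\begin{definition}
The \emph{path object} of a preorder $T$ is
$$P(T)=T+|T\times T|.$$
For $i=1,2$, the morphism $d_i\colon P(T)\to T$ is the identity on the first summand and the $i$-th projection on the second. A \emph{homotopy} between $u_1,u_2\colon X\to T$ is a morphism $H\colon X\to P(T)$ with $d_1H=u_1$ and $d_2H=u_2$.
\end{definition}

\begin{Prop}\label{homotopy}
Let $u_1,u_2\colon X\to Y+1$ be the extensions of $(U_1,f_1)$ and $(U_2,f_2)$. The following conditions are equivalent:
\begin{enumerate}
\item $(U_1,f_1)\sim(U_2,f_2)$;
\item there is a clopen subobject $V$ of $X$ such that $u_1$ and $u_2$ agree on $V$ and are both trivial on $V^c$;
\item there is a homotopy between $u_1$ and $u_2$.
\end{enumerate}
\end{Prop}

\begin{proof}
$(1)\Rightarrow(2)$ Take $V=U_0$. Then $V^c=(U_i\cap U_0^c)+U_i^c$, and $u_i$ is trivial on both summands.

$(2)\Rightarrow(1)$ Since $U_i=u_i^{-1}(Y)$ and $u_1,u_2$ agree on $V$, we have $V\cap U_1=V\cap U_2$. Call this subobject $U_0$. The $u_i$ agree on $U_0$, and $u_i$ is trivial on $U_i\cap U_0^c=U_i\cap V^c$. The same holds for the $f_i$, because $Y\to Y+1$ is a monomorphism (Lemma~\ref{trivial}).

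$(2)\Leftrightarrow(3)$ Put $T=Y+1$. By Lemma~\ref{sums}(3), a morphism $H\colon X\to P(T)$ consists of a clopen subobject $V$, a morphism $h\colon V\to T$ and a morphism $V^c\to|T\times T|$. By Lemma~\ref{trivial}, the last of these is a pair of trivial morphisms $t_1,t_2\colon V^c\to T$. The equation $d_iH=u_i$ says that $u_i$ is $h$ on $V$ and $t_i$ on $V^c$.
\end{proof}

\begin{lemma}\label{reflect}
If $H\colon X\to P(T)$ is a morphism and $d_1H$ is trivial, then $H$ is trivial.
\end{lemma}

\begin{proof}
On the clopen subobject $H^{-1}(T)$, the morphism $H$ is $d_1H$ followed by the coprojection $T\to P(T)$. On the complement it factors through $|T\times T|$. Both restrictions are trivial, and Lemma~\ref{sums}(2) applies.
\end{proof}

\begin{remark}\label{congruence}
That $\sim$ is a congruence is presupposed by the statement of the theorem. For completeness we check it on condition (2) above, calling $V$ a \emph{witness}. Reflexivity and symmetry are clear. If $V$ is a witness for $u_1,u_2$ and $V'$ is one for $u_2,u_3$, then $V\cap V'$ is one for $u_1,u_3$. Indeed $u_1$ is trivial on $V^c$, and on $V\cap V'^c$, where it equals $u_2$; the case of $u_3$ is symmetric. Next, the composite of the partial morphisms with extensions $u\colon X\to Y+1$ and $v\colon Y\to W+1$ has extension $\bar vu$, where $\bar v\colon Y+1\to W+1$ is $v$ on $Y$ and the coprojection on $1$. A witness for $u_1,u_2$ is a witness for $\bar vu_1,\bar vu_2$. If $V\subseteq Y$ is a witness for $v_1,v_2$, then $u^{-1}(V)$ is one for $\bar v_1u,\bar v_2u$.
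\end{remark}

\section{Short exact sequences}

\begin{Prop}\label{kernels}
If $k\colon K\to A$ is a $\Z$-kernel of $g\colon A\to B$, then $\Sigma(k)$ is a kernel of $\Sigma(g)$.
\end{Prop}

\begin{proof}
By \eqref{zero}, $\Sigma(g)\Sigma(k)=0$. If $\Sigma(g)\langle U,h\rangle=\langle U,gh\rangle$ is zero, then $gh$ is trivial. So $h=kh'$ for some $h'$, and $\langle U,h\rangle=\Sigma(k)\langle U,h'\rangle$.

For uniqueness, suppose that $(U_1,kh_1)\sim(U_2,kh_2)$ by means of $U_0$. As $k$ is a monomorphism, Lemma~\ref{trivial} shows that the same $U_0$ gives $(U_1,h_1)\sim(U_2,h_2)$.
\end{proof}

\begin{Prop}\label{cokernels}
If $q\colon B\to Q$ is a $\Z$-cokernel of $f\colon A\to B$, then $\Sigma(q)$ is a cokernel of $\Sigma(f)$.
\end{Prop}

\begin{proof}
By \eqref{zero}, $\Sigma(q)\Sigma(f)=0$. Let $u\colon B\to Y+1$ satisfy $[u]\Sigma(f)=0$. By \eqref{rules}, $uf$ is trivial. So $u=u'q$ for some $u'$, and $[u]=[u']\Sigma(q)$.

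For uniqueness, let $u_1,u_2\colon Q\to Y+1$ satisfy $[u_1q]=[u_2q]$. Proposition~\ref{homotopy} provides a homotopy $H$ between $u_1q$ and $u_2q$:
$$
\xymatrix@=35pt{
A\ar[r]^f & B\ar[r]^q\ar[d]_H & Q\ar@<-.5ex>[d]_{u_1}\ar@<.5ex>[d]^{u_2}\ar@{.>}[dl]_{H'}\\
& P(Y+1)\ar@<.5ex>[r]^-{d_1}\ar@<-.5ex>[r]_-{d_2} & Y+1.
}
$$
The morphism $d_1Hf=u_1qf$ is trivial, hence so is $Hf$ by Lemma~\ref{reflect}. Thus $H=H'q$ for some $H'$. Cancelling the epimorphism $q$ in $d_iH'q=u_iq$ gives $d_iH'=u_i$. So $H'$ is a homotopy between $u_1$ and $u_2$, and $[u_1]=[u_2]$.
\end{proof}

\begin{theorem}\label{main}
For every pretopos $\mathbb C$, and in particular for every $\tau$-pretopos, the image under $\Sigma\colon\PreOrd\to\Stab$ of a short $\Z$-exact sequence is a short exact sequence.
\end{theorem}

\begin{proof}
If $k$ is a $\Z$-kernel of $q$ and $q$ is a $\Z$-cokernel of $k$, then $\Sigma(k)$ is a kernel of $\Sigma(q)$ by Proposition~\ref{kernels}, and $\Sigma(q)$ is a cokernel of $\Sigma(k)$ by Proposition~\ref{cokernels}.
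\end{proof}

\begin{remark}
Let $\langle U,f\rangle\colon A\to B$ be any morphism of $\Stab$. By \eqref{zero}, the composites $\langle V,g\rangle\langle U,f\rangle$ and $\langle V,g\rangle\Sigma(f)$ both vanish exactly when $gf$ is trivial on $f^{-1}(V)$. Hence, if $f\colon U\to B$ has a $\Z$-cokernel $q$, then $\Sigma(q)$ is a cokernel of $\langle U,f\rangle$. This is \cite[Lemma~7.11]{BCG} without its assumption that the restrictions of $f$ have $\Z$-cokernels.
\end{remark}

\begin{remark}
Neither images nor quotients in $\mathbb C$ were used. Reading ``complemented subobject'' as ``summand'', the proof applies unchanged to preorders in any extensive category with finite limits, such as topological spaces or Stone spaces. It does use that the trivial objects are the discrete preorders, and we make no claim about the other pretorsion theories treated in \cite{BCG3}.
\end{remark}

\end{document}
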